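\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bq}{\bm{q}}
\newcommand{\Mp}{M_{\rm P}}
\newcommand{\fp}{\mathrm{fp}\!}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Gravitational waves generated by scalar fluctuations during inflation:\\ the one-loop spectrum beyond the de Sitter limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tensor power spectrum induced by scalar fluctuations during inflation is computed and renormalized exactly in the slow-roll parameter $\varepsilon$, for constant $\varepsilon$ and constant scalar mass in Hubble units. The result consists of gamma and polygamma functions and of one explicit integral, which first contributes at order $\varepsilon^2$. A second method, available for one value of the mass, is used as a check. The slow-roll expansion of the spectrum is also given.
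\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every scalar field present during inflation couples to gravitational waves (GW) through its gradient energy~\cite{maldacena}. Its vacuum fluctuations therefore add a term $\cP_T^{(2)}$ to the linear tensor spectrum $\cP_T^{(1)}$.

Osano, Pitrou, Dunsby, Uzan and Clarkson~\cite{osano} derived the propagation equation of these induced waves in both the covariant and the metric formalism. From its classical solution they estimated $\cP_T^{(2)}/\cP_T^{(1)}\propto(H/\Mp)^2F(\varepsilon,\delta)$, where $\varepsilon$ and $\delta$ are the slow-roll parameters. Their function $F$ is a divergent integral, and its renormalization was left open.

The finite answer requires a one-loop in-in calculation~\cite{weinberg,sz}, and this is now well understood in the de Sitter limit $\varepsilon=0$. Conformal scalars were treated in Ref.~\cite{frv}. For massless minimally coupled scalars, the logarithmic term was obtained in Refs.~\cite{delrio,tan} and the finite part in Refs.~\cite{bgr1,bp}; the relation to the classical calculation is examined in Ref.~\cite{hl}. Most recently, Firouzjahi and Sheikhahmadi~\cite{fs} found a closed form for a scalar of any mass.

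Less is known when $\varepsilon\neq0$. Slow-roll corrections to the logarithm were considered in Ref.~\cite{delrio}, and features were studied in the decoupling limit $\varepsilon\ll1$ in Ref.~\cite{bcp}. Ballesteros, Gamb\'{\i}n Egea and Riccardi~\cite{bgr2} removed the divergences on an arbitrary background, which leaves finite time and momentum integrals to be done for each model. To our knowledge, these integrals have not been evaluated analytically at $\varepsilon\neq0$ for a scalar that is not conformally invariant. This case matters because at $\varepsilon=0$ the loop only rescales a scale-invariant spectrum, and so cannot be told apart from a counterterm.

In this article we carry out the calculation for any constant $0\le\varepsilon<1$, with no expansion in $\varepsilon$ or in the mass. For $N$ identical scalars we find, on super-Hubble scales,
\be\label{defF}
 \cP_T^{(2)}(k)=\frac{N}{960}\,\big[\cP_T^{(1)}(k)\big]^2\,\cF ,
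\ee
with $\cF$ given by Eq.~(\ref{main}). This is the counterpart of $F(\varepsilon,\delta)$ after renormalization, and it contains the result of Ref.~\cite{fs} as the case $\varepsilon=0$. For spectator or isocurvature fields it is the complete correction at order $N$. For the inflaton it is the exact value of the loop built on the vertex of Ref.~\cite{osano}.

The method combines known tools. A shift of dimension, familiar from flat-space Feynman integrals~\cite{tarasov}, turns the tensor loop into a scalar loop with four more spatial dimensions. At constant $\varepsilon$ the scalar propagator is a rescaled de Sitter propagator~\cite{jmpw}, so the spectral representation of Bros \emph{et al.}~\cite{bros} applies. That representation has been used for loops in exact de Sitter space~\cite{mm,dgk,xz,lpss}. Here we use it with external gravitons that are not de Sitter modes.

The plan is the following. Section~\ref{sec2} sets up the scalar and tensor dynamics. Section~\ref{sec3} derives the spectrum by the spectral method, and Section~\ref{sec4} derives a special case by a flat-space method. Section~\ref{sec5} compares the two with each other and with earlier work. The slow-roll expansion is given in Section~\ref{sec6}, and Section~\ref{sec7} contains our conclusions.

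%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scalar field dynamics}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Action}

We work in $d=3+\kappa$ spatial dimensions\footnote{We set $\hbar=c=1$. $\Mp$ is the reduced Planck mass, $\psi$ the digamma function and $\gE$ Euler's constant. A prime denotes the derivative of a function with respect to its argument, and $\cH=a'/a$. Standard properties of Bessel and gamma functions are taken from Ref.~\cite{dlmf}.} with the metric
\be
 \dd s^2=a^2(\eta)\left[-\dd\eta^2+(e^h)_{ij}\dd x^i\dd x^j\right],
\ee
where $h_{ij}$ is transverse and traceless. Let $\sigma$ be a minimally coupled scalar with zero background value, whose mass $m$ may depend on the inflaton $\phi$. In terms of $v=a^{(d-1)/2}\sigma$, the action to second order in $h_{ij}$ is
\be\label{action}
 S=\int\dd\eta\,\dd^dx\left\{\frac{\Mp^2a^{d-1}}{8}\left[(h_{ij}')^2-(\partial_lh_{ij})^2\right]
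 +\frac12\left[v'^2-(\partial_iv)^2+Uv^2\right]
 +\left(\frac12h_{ij}-\frac14h_{il}h_{lj}\right)\partial_iv\,\partial_jv\right\},
\ee
with $U=a^2(\xi_dR-m^2)$ evaluated on the background and $\xi_d=(d-1)/4d$.

Integrating out $N$ such fields gives a functional of the metric and of $\phi$ which is proportional to $N$. Its first variation corrects the background equations. As in Refs.~\cite{bp,fs}, we take $a(\eta)$ to be the corrected background, so that there are no tadpoles. By isotropy, its second variation does not mix tensor modes with scalar or vector modes. Loops containing metric or inflaton fluctuations are of order $N^0$. The action~(\ref{action}) thus gives the whole one-loop tensor spectrum at order $N$, and it is enough to compute it for one field.

The Mukhanov--Sasaki variable of the inflaton also has the action~(\ref{action}), with $U=z''/z$ and $z=a\phi'/\cH$, up to vertices suppressed by $\varepsilon$~\cite{maldacena,bgr1}. The cubic term is then the interaction used in Ref.~\cite{osano}.

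\subsection{Background and linear modes}

We assume that $\varepsilon=-\dot H/H^2$ is constant, with $0\le\varepsilon<1$, and define
\be
 p=\frac1{1-\varepsilon},\qquad s=p-1,\qquad \nu_T=p+\frac12 .
\ee
Then $a\propto(-\eta)^{-p}$ and $\cH=-p/\eta$. We also assume that $m^2/H^2$ is constant, so that
\be
 U=\frac{\nu^2-1/4}{\eta^2},\qquad \nu^2=\nu_T^2-p^2\frac{m^2}{H^2}.
\ee
The index $\nu$ may be imaginary, or real with $0\le\nu<7/4$. For a massless field this means $\varepsilon<1/5$. We keep $\nu$ fixed as $d$ varies. This changes $m^2$ by $O(\kappa)$ in both the loop and its counterterms, and has no effect on their finite sum.

All fields are in the Bunch--Davies state. The scalar Wightman function is
\be
 D_q^{(\nu)}(\eta,\eta')=\frac\pi4\sqrt{\eta\eta'}\,H^{(1)}_\nu(-q\eta)H^{(2)}_\nu(-q\eta').
\ee
We expand $h_{ij}$ on polarization tensors with $e_{ij}e_{ij}^*=1$. From now on $h(\eta)$ is the amplitude of one polarization with wave vector $\bk$, and quadratic actions are written per mode. At $d=3$ the mode function of $h$ is $\sqrt P\,f^*(\eta)$, where
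\be\label{f}
 f(\eta)=\cK(-ik\eta),\qquad \cK(y)=\frac{2^{1-\nu_T}}{\Gamma(\nu_T)}\,y^{\nu_T}K_{\nu_T}(y),\qquad f(0)=1 .
\ee
The linear spectrum, summed over polarizations, is
\be\label{tree}
 \cP_T^{(1)}=\frac{k^3P}{\pi^2}=\frac{2H_k^2}{\pi^2\Mp^2}\left[\frac{2^s\,\Gamma(\nu_T)}{p^p\,\Gamma(3/2)}\right]^2 ,
\ee
where $H_k\propto k^{-s}$ is the Hubble rate at $k=aH$.

We shall need two wave operators, those of Minkowski space and of de Sitter space of unit radius:
\be
 \Box=\partial_\eta^2+k^2,\qquad L=\eta^2\Box-(d-1)\eta\,\partial_\eta .
\ee
The equation of motion $f''+2\cH f'+k^2f=0$ gives, at $d=3$,
\be\label{onshell}
 \Box f=\frac{2p}{\eta}f',\qquad Lf=2s\,\eta f' .
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational waves from scalar fluctuations: spectral approach}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two-point function of the source}

The mode $h$ couples to $\frac12e_{ij}\partial_iv\partial_jv$, whose Wightman function is
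\be
 W(\eta,\eta')=\frac12\int\frac{\dd^dq}{(2\pi)^d}\,|e_{ij}q_iq_j|^2\,D^{(\nu)}_qD^{(\nu)}_{|\bk-\bq|}.
\ee
Let $\bq_\perp$ be the part of $\bq$ orthogonal to $\bk$. Averaging over its direction replaces $|e_{ij}q_iq_j|^2$ by $2q_\perp^4/(d^2-1)$. Comparing the areas of unit spheres shows that, on functions of $|\bq_\perp|$, the measure $q_\perp^4\,\dd^{d-1}q_\perp$ equals $(d^2-1)\,\dd^{d+3}q_\perp/4\pi^2$. Hence
\be\label{shift}
 W(\eta,\eta')=4\pi^2\int\frac{\dd^{d+4}q}{(2\pi)^{d+4}}\,D^{(\nu)}_qD^{(\nu)}_{|\bk-\bq|}.
\ee
Since $D_q^{(\nu)}\sim q^{-2\nu}$ at small $q$, this seven-dimensional integral has no infrared divergence.

In unit de Sitter space with $n$ spatial dimensions, the Wightman function $\mathcal W_\nu$ of index $\nu$ has Fourier transform $(\eta\eta')^{(n-1)/2}D_q^{(\nu)}$. We write $x=\lambda/2$ and $\Gamma_x(c)=\Gamma(c+ix)\Gamma(c-ix)$. Equations (2), (37) and (38) of Ref.~\cite{bros} state that, in position space,
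\be\label{KL}
 \mathcal W_\nu^2=\int_0^\infty\dd\lambda\,\rho_n(\lambda)\,\mathcal W_{i\lambda},\qquad
 \rho_n=\frac{\lambda\sinh\pi\lambda}{16\,\pi^{3+n/2}\,\Gamma(n/2)}\,
 \frac{\Gamma_x(\frac n4)^2\,\Gamma_x(\frac n4+\nu)\,\Gamma_x(\frac n4-\nu)}{|\Gamma(\frac n2+i\lambda)|^2}.
\ee
This is proved there for imaginary $\nu$, and $n$ need not be an integer. Both sides are analytic for $|{\rm Re}\,\nu|<n/4$, so it holds throughout that strip. For $n=7$ this is the origin of our condition $\nu<7/4$.

Applying Eq.~(\ref{KL}) with $n=d+4$ to Eq.~(\ref{shift}) gives
\be\label{Wspec}
 W=(\eta\eta')^{-d-1}\int_0^\infty\dd\lambda\,\varrho(\lambda)\,g_\lambda(\eta,\eta'),\qquad
 g_\lambda=(\eta\eta')^{(d-1)/2}D_k^{(i\lambda)},\qquad \varrho=4\pi^2\rho_{d+4}.
\ee
Here $g_\lambda$ is the propagator of a field of squared mass $m_\lambda^2=\lambda^2+d^2/4$ in unit de Sitter space with $d$ spatial dimensions. By the duplication formula, with $\alpha=1+d/4$,
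\be\label{varrho}
 \varrho=\frac{\pi\,\cB(\alpha,\alpha+\nu,\alpha-\nu;\alpha+\frac12)}{(4\pi)^{2\alpha}\,\Gamma(2\alpha)},\qquad
 \cB(b_1,b_2,b_3;c)\equiv\frac{\Gamma_x(b_1)\Gamma_x(b_2)\Gamma_x(b_3)}{|\Gamma(2ix)|^2\,\Gamma_x(c)}.
\ee
This weight obeys the beta integral~\cite{neretin}
\be\label{beta}
 \frac1{2\pi}\int_0^\infty\dd x\,\cB(b_1,b_2,b_3;c)=\frac{\Gamma(c-b_1-b_2-b_3)\prod_{i<j}\Gamma(b_i+b_j)}{\prod_i\Gamma(c-b_i)},
\ee
for ${\rm Re}\,b_i>0$ and ${\rm Re}\,(c-b_1-b_2-b_3)>0$. When the second condition fails, we continue analytically the powers in the large-$x$ expansion, as dimensional regularization prescribes.

\subsection{Effective action}

Let $C$ be the closed in-in time contour and set $(h_1,h_2)=\int_C\dd\eta\,(-\eta)^{-d-1}h_1h_2$. The operator $L$ is symmetric for this product, and the contour-ordered version of $g_\lambda$ is $-i(L+m_\lambda^2)^{-1}$.

Two cubic vertices contribute $\frac i2\int_C\int_ChWh$ to the effective action, with $W$ contour ordered. The quartic vertex contributes $-\frac14Q\,(h,h)$, where the coincidence limit is the standard one,
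\be\label{Q}
 Q=\frac{(-\eta)^{d+1}}d\langle(\partial_iv)^2\rangle
 =\frac{\Gamma(-\frac{d+1}2)}{2(4\pi)^{(d+1)/2}}\,
 \frac{\Gamma(\frac d2+1+\nu)\Gamma(\frac d2+1-\nu)}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)}.
\ee
The sum is $\frac12(h,\Pi h)$ with $\Pi=\int\dd\lambda\,\varrho\,(L+m_\lambda^2)^{-1}-Q/2$.

Now $m_\lambda^2=4[(\alpha-1)^2+x^2]$, so dividing $\cB$ by $m_\lambda^2/4$ lowers its first argument from $\alpha$ to $\alpha-1$. Equation~(\ref{beta}) then gives
\be
 \int_0^\infty\dd\lambda\,\frac{\varrho}{m_\lambda^2}=\frac Q2 .
\ee
Thus no graviton mass is generated, as diffeomorphism invariance requires~\cite{ema}. Using
\be\label{resolvent}
 \frac1{L+m_\lambda^2}=\frac1{m_\lambda^2}-\frac L{m_\lambda^4}+\frac{L^2}{m_\lambda^4(L+m_\lambda^2)},
\ee
we obtain
\be\label{Pi}
 \Pi=\int_0^\infty\dd\lambda\,\frac{\varrho}{m_\lambda^4}\left[-L+L\,\frac1{L+m_\lambda^2}\,L\right].
\ee

\subsection{Renormalization}

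Stirling's series reads $\Gamma_x(c)=2\pi x^{2c-1}e^{-\pi x}[1+B_3(c)/3x^2+O(x^{-4})]$, with $B_3$ the Bernoulli polynomial. It gives
\be\label{asym}
 \varrho=\frac{2^{-4-2d}\,\lambda^{d+2}}{\pi^{d/2}\,\Gamma(2+\frac d2)}
 \left\{1+\frac{d+2}{\lambda^2}\left[2\nu^2+\frac{(d+4)(d-3)}{24}\right]+O(\lambda^{-4})\right\}.
\ee
To first order in $\kappa$ in the coefficients, this is
\be
 \frac\varrho{m_\lambda^4}=A\,n_\kappa\left(1-\frac{23}{15}\kappa\right)\lambda^{1+\kappa}\left[1+\frac{b+\kappa\bar b}{\lambda^2}+\dots\right],
\ee
where
\be
 A=\frac1{1920\pi^2},\qquad n_\kappa=(4\pi e^{-\gE})^{-\kappa/2},\qquad b=10\nu^2-\frac92,\qquad \bar b=2\nu^2-\frac{37}{24}.
\ee
At $d=3$ we write $\varrho/m_\lambda^4=A\,r(\lambda)$, that is
\be\label{r}
 r(\lambda)=\frac{8}{\pi(\lambda^2+\frac94)^2}\,\cB\!\left(\tfrac74,\tfrac74+\nu,\tfrac74-\nu;\tfrac94\right).
\ee
We denote by $\fp\int$ the integral over $0<\lambda<\Lambda$ in the limit $\Lambda\to\infty$, with the terms proportional to $\Lambda^2$ and $\ln\Lambda$ dropped. Up to $O(\kappa)$, Eq.~(\ref{Pi}) becomes
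\be\label{Pibare}
 \frac\Pi{An_\kappa}=-\left[\fp\int\dd\lambda\,r-\frac b\kappa-\bar b+\frac{23}{15}b\right]L
 +L\left[\fp\int\frac{\dd\lambda\,r}{L+m_\lambda^2}-\frac1\kappa+\frac{23}{15}\right]L .
\ee

The poles are removed by the usual covariant counterterm~\cite{bd},
\be\label{Sct}
 S_{\rm ct}=\frac{n_\kappa\,\mu^\kappa}{16\pi^2\kappa}\int\dd^{d+1}x\sqrt{-g}\left[\frac{C^2}{120}-\frac{\mathcal G}{360}+\frac12(\xi_dR-m^2)^2\right],
\ee
where $C^2$ is the square of the $(d+1)$-dimensional Weyl tensor, $\mathcal G$ is the Gauss--Bonnet density and $\mu$ is the renormalization scale. This defines our scheme; other choices are treated in Section~\ref{sec5}. Up to total derivatives, the parts quadratic in $h$ are
\begin{align}
 \sqrt{-g}\,C^2&\to\frac{d-2}{d-1}\,a^\kappa(\Box h)^2-(a^\kappa)''k^2h^2,\nonumber\\
 \tfrac12\sqrt{-g}\,(\xi_dR-m^2)^2&\to\frac{\xi_d}4\,a^\kappa\,U\,(h'^2-k^2h^2),\label{quad}\\
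 \sqrt{-g}\,\mathcal G&\to\frac\kappa2\left[\cH^2h'^2-(2\cH'-\cH^2)k^2h^2\right]+O(\kappa^2).\nonumber
\end{align}
The first line follows from conformal covariance and the flat-space expression $C^2\to\frac{d-2}{d-1}(\Box h)^2-k^2(h^2)''$. The second follows from $R\to(h'^2-k^2h^2)/4a^2$. The third is the known tensor action of Gauss--Bonnet gravity~\cite{gl}.

At fixed $U$, the loop~(\ref{Pibare}) does not depend on $a(\eta)$, whereas the counterterm does. We therefore first evaluate Eq.~(\ref{Sct}) with the same $U$ and the auxiliary scale factor $\hat a=-1/\mu\eta$. After integration by parts it equals $\frac12(h,\Pi_{\rm ct}h)$, with
\be\label{Pict}
 \frac{\Pi_{\rm ct}}{An_\kappa}=\frac{2(d-2)}{(d-1)\kappa}\,L(L+d-1)-\frac{15(d-1)}{d\,\kappa}\left(\nu^2-\frac14\right)L+\frac L3 .
\ee
Its pole is $(L^2-bL)/\kappa$, which cancels that of Eq.~(\ref{Pibare}).

The remainder $S_{\rm ct}[a]-S_{\rm ct}[\hat a]$ is finite. It depends on
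\be\label{omega}
 \omega=\ln\frac a{\hat a}=\ln\frac\mu{H_k}+p\ln p-s\ln(-k\eta),
\ee
and by Eq.~(\ref{quad}) it equals $\frac A2X$, where
\be\label{X}
 X=\int_C\dd\eta\left\{\omega\left[(\Box h)^2+10\,U(h'^2-k^2h^2)\right]-\frac{2s}{\eta^2}k^2h^2-\frac s{3\eta^2}\left[(s+2)h'^2+s\,k^2h^2\right]\right\}.
\ee
Adding the three pieces and setting $d=3$, we find the renormalized one-loop action
\be\label{S1}
 S_1=\frac A2\left\{-Z(\nu)\,(h,Lh)+\frac{61}{30}(Lh,Lh)+X+\fp\int\dd\lambda\,r\,\Big(Lh,\frac1{L+m_\lambda^2}Lh\Big)\right\},
\ee
with
\be\label{Zdef}
 Z(\nu)=Z_0(\nu)+15\nu^2-\frac{973}{120},\qquad Z_0(\nu)=\fp\int\dd\lambda\,r .
\ee

\subsection{Evaluation of $Z(\nu)$}

Define $\Psi(\nu)=\psi(\frac12+\nu)+\psi(\frac12-\nu)$ and $Y(\nu)=\nu(\nu^2-\frac14)(\nu^2-\frac94)$. We now show that
\be\label{Z}
 Z(\nu)=-Y\,\Psi'-\left(5\nu^2-\frac94\right)\Psi+2\nu^4+\frac32\nu^2+\frac{23}5 .
\ee
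The apparent poles at $\nu=\pm\frac12,\pm\frac32$ cancel. This function also governs the de Sitter limit, and an equivalent expression was found by another method in Ref.~\cite{fs}.

For $\nu=\frac12$ and $\nu=\frac32$ the weight is elementary:
\be\label{relem}
 r_{1/2}=\lambda\tanh\pi\lambda\left(1-\frac2{m_\lambda^2}\right),\qquad
 r_{3/2}=\lambda\tanh\pi\lambda\left(1+\frac{18}{m_\lambda^2}\right).
\ee
The integrals
\be\label{tanh}
 \fp\int\dd\lambda\,\lambda\tanh\pi\lambda=-\frac1{24},\qquad
 \fp\int\dd\lambda\,\frac{\lambda\tanh\pi\lambda}{\lambda^2+c^2}=-\psi\!\left(c+\tfrac12\right)
\ee
give $Z(\frac12)=-2\gE-\frac{12}5$ and $Z(\frac32)=18\gE+\frac{38}5$. Both agree with Eq.~(\ref{Z}).

For general $\nu$ we use a recurrence. With $\tilde r=\cB(\frac34,\frac54+\nu,\frac54-\nu;\frac94)/2\pi$, the functional equation of the gamma function gives
\be
 r_{\nu\pm1/2}=\tilde r\left[1+\frac{(\nu\pm2)(\nu\pm\frac12)}{x^2+9/16}\right].
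\ee
Eliminating the second term in the bracket, we find for $|{\rm Re}\,\nu|<5/4$
\be\label{rec}
 (\nu-2)(\nu-\tfrac12)Z_0(\nu+\tfrac12)-(\nu+2)(\nu+\tfrac12)Z_0(\nu-\tfrac12)=-5\nu\;\fp\int\dd\lambda\,\tilde r .
\ee

To compute the right-hand side, replace $\frac94$ by $\frac94+t$ in $\tilde r$ and write $\Psi_1=\psi(1+\nu)+\psi(1-\nu)$. By Eq.~(\ref{beta}), the continued integral is
\[
 3(1-\nu^2)\left(-\frac1t+1-2\ln2+\Psi_1\right)+O(t).
\]
At large $\lambda$ the integrand is $4^t\lambda^{1-2t}\{1-[6(1-\nu^2)+\frac{143}{12}t+O(t^2)]/\lambda^2+\dots\}$. The continued integral therefore exceeds the finite part by $-4^t[6(1-\nu^2)+\frac{143}{12}t]/2t+O(t)$. It follows that
\be
 \fp\int\dd\lambda\,\tilde r=3(1-\nu^2)(1+\Psi_1)+\frac{143}{24}.
\ee

Next we insert the function $Z_0$ defined by Eqs.~(\ref{Zdef}) and (\ref{Z}) in the left-hand side of Eq.~(\ref{rec}). We use $\Psi(\nu\pm\frac12)=\Psi_1\pm1/\nu$ and
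\be\label{Yrec}
 (\nu-2)(\nu-\tfrac12)Y(\nu+\tfrac12)=(\nu+2)(\nu+\tfrac12)Y(\nu-\tfrac12).
\ee
The trigamma terms cancel and leave $-15\nu(1-\nu^2)\Psi_1+15\nu^3-\frac{1075}{24}\nu$, which is the right-hand side.

Let $\Upsilon(\nu)$ be the difference between the two sides of Eq.~(\ref{Z}). It is even and holomorphic for $|{\rm Re}\,\nu|<7/4$. It grows at most polynomially with ${\rm Im}\,\nu$, because the exponentials in Stirling's formula for $r$ combine into $\exp\pi(2x-|x+{\rm Im}\,\nu|-|x-{\rm Im}\,\nu|)\le1$. By Eqs.~(\ref{rec}) and (\ref{Yrec}), $\Upsilon/Y$ has period 1. It has no pole at the integers since $Y(1)\ne0$, and none at the half-integers since $\Upsilon(\frac12)=0$. It is thus entire and polynomially bounded, hence constant. Being odd, it vanishes, which proves Eq.~(\ref{Z}).

\subsection{The late-time limit}

Strictly equal-time correlators of $h$ are singular even after the action is renormalized~\cite{frv}. We therefore average $h$ over a smooth window of fixed width in $\ln(-\eta)$, centred on $\eta_0$, and let $\eta_0\to0$. The correction to the variance is $2iS_1[G_1,G_2]$. Here $S_1$ is regarded as a bilinear form, and $G_{1,2}(\eta)$ are the free contour-ordered correlators of $h(\eta)$ with the two averaged fields.

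Vertices later than the window cancel between the two branches of $C$. For the others, the expansion of Eq.~(\ref{f}) at small $|k\eta|$ gives two estimates, uniformly in $\eta_0$:
\begin{itemize}
\item $(\eta\partial_\eta)^nG=O(Pk^2\eta^2)$ for $n\geq1$, so that $LG=O(Pk^2\eta^2)$;
\item the values of $G$ on the two branches differ by $O(P|k\eta|^{2\nu_T})$.
\end{itemize}
The local integrands of Eq.~(\ref{S1}), summed over the branches, are then at most logarithmic at small $\eta$. Since $g_\lambda=O(|\eta\eta'|^{3/2})$ up to logarithms, the non-local integrand is $O(|\eta\eta'|^{-1/2})$ in the same sense. One more use of Eq.~(\ref{resolvent}) shows that the non-local bracket is $(LG_1,LG_2)/m_\lambda^2+O(\lambda^{-4})$ at large $\lambda$, with the same bounds.

The limit $\eta_0\to0$ can therefore be taken under the integrals. It exists, does not depend on the window, and is obtained by setting $G=Pf$ on the forward branch and $G=Pf^*$ on the backward branch. We write it as $2Ak^3P^2\cF$. By Eq.~(\ref{tree}), this is the normalization of Eq.~(\ref{defF}).

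\subsection{Local terms}

A term $\frac A2\int_C\dd\eta\,\mathcal L[h]$ in $S_1$ contributes $-k^{-3}\,{\rm Im}\int_{-\infty}^0\dd\eta\,\mathcal L[f]$ to $\cF$. We rotate the contour to real $y=-ik\eta$ and use
\be\label{KK}
 \int_0^\infty\dd y\,y^{c-1}K_{\nu_1}K_{\nu_2}=\frac{2^{c-3}}{\Gamma(c)}\prod_{\pm,\pm}\Gamma\!\left(\frac{c\pm\nu_1\pm\nu_2}2\right).
\ee
Since $\cK'=-2^{1-\nu_T}y^{\nu_T}K_{\nu_T-1}/\Gamma(\nu_T)$, we have
\be
 \cI(t)\equiv\int_0^\infty\dd y\,y^{t-2}\cK'^2
 =\frac{\sqrt\pi\;\Gamma(p+\frac t2)\,\Gamma(2p-\frac12+\frac t2)\,\Gamma(\frac12+\frac t2)}{2^{2p+1}\,\Gamma(p+\frac12)^2\,\Gamma(p+\frac12+\frac t2)} .
\ee
The contributions to $\cF$ are then
\be\label{rules}
 (-k\eta)^t\,\frac{h'^2}{\eta^2}\to\cos\frac{\pi t}2\;\cI(t),\qquad
 (-k\eta)^t\,\frac{k^2h^2}{\eta^2}\to\cos\frac{\pi t}2\;\frac{4p-1+t}{1-t}\,\cI(t).
\ee
The second rule is derived for $t>1$. It extends to $t>-1$ by analyticity, because ${\rm Im}f^2=O(|k\eta|^{2\nu_T})$.

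By Eq.~(\ref{onshell}), $(\Box h)^2$ and $\eta^{-4}(Lh)^2$ count as $4p^2$ and $4s^2$ times $h'^2/\eta^2$. The logarithm in $\omega$ is produced by $\partial_t$ at $t=0$. We set
\begin{align}
 \cI&\equiv\cI(0)=\frac{\pi\,\Gamma(p)\,\Gamma(2p-\frac12)}{2^{2p+1}\,\Gamma(p+\frac12)^3},\label{I}\\
 \ell&\equiv\frac{\cI'(0)}{\cI}=\frac12\left[\psi(p)-\psi(p+\tfrac12)+\psi(2p-\tfrac12)+\psi(\tfrac12)\right],\\
 \Omega&\equiv\ln\frac\mu{H_k}+p\ln p-s\ell .\label{Omega}
\end{align}
In units of $\cI$, the local terms of Eqs.~(\ref{S1}) and (\ref{X}) contribute as follows:
\be\label{table}
\begin{array}{lcl}
 -Z\,(h,Lh)=Z\int_C\dd\eta\,\eta^{-2}(h'^2-k^2h^2) &\to& -2(2p-1)Z,\\[3pt]
 \frac{61}{30}(Lh,Lh) &\to& \frac{122}{15}s^2,\\[3pt]
 \omega(\Box h)^2 &\to& 4p^2\,\Omega,\\[3pt]
 10\,\omega U(h'^2-k^2h^2) &\to& 20(\nu^2-\frac14)\,[\,2ps-(2p-1)\Omega\,],\\[3pt]
 -2s\,k^2h^2/\eta^2 &\to& -2s(4p-1),\\[3pt]
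 -s\,[(s+2)h'^2+s\,k^2h^2]/3\eta^2 &\to& -\frac23s(1+2ps).
\end{array}
\ee

\subsection{Non-local term}

For each $\lambda$, the last term of Eq.~(\ref{S1}) describes the exchange of a massive field with source $J=Lf=2s\,y\,\cK'(y)$. Integrals of this type also arise in quasi-single-field inflation~\cite{qsf}. We write $g_\lambda=\chi(\eta)\chi^*(\eta')$, with $\chi^*=i\pi^{-1/2}(-\eta)^{3/2}K_{i\lambda}(y)$. Summing over the branches, the contribution to $\cF$ is $\fp\int\dd\lambda\,r\,\cF_\lambda$, where
\be\label{Flambda}
 k^3\cF_\lambda=\left|\int\frac{\dd\eta}{\eta^4}J\chi^*\right|^2
 -2\,{\rm Re}\!\int_{\eta'<\eta}\frac{\dd\eta}{\eta^4}\frac{\dd\eta'}{\eta'^4}\,J(\eta)\chi(\eta)\,J(\eta')\chi^*(\eta').
\ee

We rotate again to real $y$. The function $\chi$ then involves
\[
 K_{i\lambda}(e^{-i\pi}y)=\cosh\pi\lambda\,K_{i\lambda}(y)+i\pi\,{\rm Re}\,I_{i\lambda}(y).
\]
The two measures $\dd\eta\,(-\eta)^{-5/2}$ together give the phase $-i$, so the $\cosh$ term drops out of the real part. With $j=y^{-5/2}J$ and $\tilde\jmath(\tau)=\int_0^\infty\dd y\,j\,K_{i\tau}$, we obtain
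\be
 \cF_\lambda=\frac{\tilde\jmath(\lambda)^2}\pi-\int_0^\infty\!\!\int_0^\infty\dd y\,\dd y'\,j(y)j(y')\,{\rm Re}\,I_{i\lambda}(y_<)\,K_{i\lambda}(y_>).
\ee

The kernel is diagonalized by the Kontorovich--Lebedev transform. For ${\rm Re}\,c>0$,
\be
 I_c(y_<)K_c(y_>)=\frac2{\pi^2}\int_0^\infty\dd\tau\,\frac{\tau\sinh\pi\tau}{\tau^2+c^2}\,K_{i\tau}(y)K_{i\tau}(y'),
\ee
and as $c\to i\lambda$ the real part becomes a principal value. The transform $\tilde\jmath$ is given by Eq.~(\ref{KK}). Setting $2\pi^{-2}\tau\sinh\pi\tau\,\tilde\jmath^{\,2}=4s^2\cI\,w(\tau)$, we find
\be\label{w}
 w(\tau)=\frac{2^{2p-3}\,\Gamma(p+\frac12)}{\pi^3\,\Gamma(p)^3\,\Gamma(2p-\frac12)}\,\tau\sinh\pi\tau
 \left|\Gamma\!\left(p-\frac14+\frac{i\tau}2\right)\Gamma\!\left(\frac14+\frac{i\tau}2\right)\right|^4 .
\ee
This function is positive and decays exponentially. Its integral is 1, by Parseval's identity and $\int\dd y\,y\,j^2=4s^2\cI$.

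The non-local contribution is thus $4s^2\cI\,\Xi$, with
\be\label{Xi}
 \Xi(\nu,p)=\lim_{\Lambda\to\infty}\left\{\int_0^\Lambda\dd\lambda\,r(\lambda)\left[\frac{\pi\,w(\lambda)}{2\lambda\sinh\pi\lambda}
 +{\rm PV}\!\!\int_0^\infty\frac{\dd\tau\,w(\tau)}{\lambda^2-\tau^2}\right]-\ln\Lambda\right\}.
\ee
The limit exists because $r=\lambda+O(\lambda^{-1})$ and the square bracket is $\lambda^{-2}+O(\lambda^{-4})$. The function $\Xi$ is smooth in $\nu^2$ and $p$, including at $p=1$.

\subsection{Power spectrum}

Adding Eq.~(\ref{table}) and the non-local term, we arrive at our main result. The induced spectrum is given by Eq.~(\ref{defF}) with
\be\label{main}
 \boxed{\;\cF=\cI\left\{\beta\,\Omega-2(2p-1)Z(\nu)+40ps\left(\nu^2-\frac14\right)-\frac{20}3s-\frac65s^2-\frac43s^3+4s^2\,\Xi(\nu,p)\right\}\;}
\ee
where
\be\label{betadef}
 \beta=4p^2-20(2p-1)\left(\nu^2-\frac14\right),
\ee
and $Z$, $\cI$, $\Omega$ and $\Xi$ are given by Eqs.~(\ref{Z}), (\ref{I}), (\ref{Omega}) and (\ref{Xi}). It holds for all $0\le\varepsilon<1$ and $\nu^2<49/16$.

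%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational waves from scalar fluctuations: flat-space approach}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\nu=\frac12$ we have $U=0$, and $v$ is a massless field in Minkowski space. The spectrum can then be found without de Sitter harmonic analysis, in the manner used for conformal matter~\cite{cv,frv}.

The quartic vertex gives zero. The function $W$ is a superposition of flat propagators of mass $\lambda$, weighted by the two-body phase space in $d+4$ dimensions, which is the leading term of Eq.~(\ref{asym}). The loop operator is therefore
\be
 An_\kappa\left(1-\frac{23}{15}\kappa\right)\int_0^\infty\frac{\dd\lambda\,\lambda^{5+\kappa}}{\Box+\lambda^2}
 =An_\kappa\,\Box^2\left(-\frac1\kappa+\frac{23}{15}-\frac12\ln\Box\right)+O(\kappa).
\ee
Adding the counterterm~(\ref{Sct}) gives
\be
 S_1=\frac A2\int_C\dd\eta\left\{\Box h\left[\frac{61}{30}+\ln\mu a-\frac12\ln\Box\right]\Box h-2\cH'k^2h^2
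 -\frac13\left[\cH^2h'^2-(2\cH'-\cH^2)k^2h^2\right]\right\}.
\ee

The local terms follow from Eq.~(\ref{rules}). For $\ln\Box$ we use the analogue of Eq.~(\ref{Flambda}) with flat modes of frequency $ke$, where $e^2=1+\lambda^2/k^2$. After rotation, its kernel is $[\exp(-e|y-y'|)+\exp(-e(y+y'))]/2e$. This is the Neumann Green function on $y>0$, so a cosine transform with variable $\theta$ turns $\Box$ into $k^2(1+\theta^2)$.

The source $\Box f$ is proportional to $y^{p-1/2}K_{p-1/2}(y)$, whose cosine transform is proportional to $(1+\theta^2)^{-p}$. We thus need the mean of $-\frac12\ln(1+\theta^2)$ with weight $(1+\theta^2)^{-2p}$, which is $\frac12[\psi(2p-\frac12)-\psi(2p)]$. The term $\ln(\mu a/k)=\omega-\ln(-k\eta)$ gives $\Omega-\ell$. Using the duplication formula for $\psi(2p)$, we find
\be\label{flat}
 \cF\big|_{\nu=1/2}=\cI\left\{4p^2\left[\Omega+\gE+E(p)\right]-\frac43p^3+\frac{14}5p^2+\frac43p\right\},
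\ee
where
\be
 E(p)=\frac14\psi\!\left(p+\tfrac12\right)-\frac34\psi(p)+\frac12(\ln2-\gE).
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the results}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Matching of the two approaches}

With $Z(\frac12)=-2\gE-\frac{12}5$, Eqs.~(\ref{main}) and (\ref{flat}) are equal exactly when
\be\label{match}
 s^2\left[\Xi(\tfrac12,p)-\gE\right]=p^2E(p)-\frac12 .
\ee
Since $\Xi$ is regular at $p=1$, the right-hand side must have a double zero there. It does, because
\be
 E=\tfrac12-s+[2-\zeta(3)]s^2+O(s^3).
\ee
This tests Eq.~(\ref{main}) at orders $\varepsilon^0$ and $\varepsilon^1$.

The non-local term can be tested at $p=2$, where $w=\frac\pi5(\tau^2+\frac94)^2\tau\sinh\pi\tau/\cosh^2\pi\tau$. The two terms of Eq.~(\ref{Xi}) can then be integrated by residues and give $\frac1{15}$ and $\gE-\frac9{10}$. Their sum $\gE-\frac56$ agrees with Eq.~(\ref{match}), since $E(2)=-\frac1{12}$.

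For other values of $p$, Eq.~(\ref{match}) evaluates $\Xi(\frac12,p)$ in closed form. In particular,
\be\label{Xihalf}
 \Xi(\tfrac12,1)=\gE+\tfrac12-\zeta(3).
\ee

\subsection{Matching in the de Sitter limit}

At $\varepsilon=0$ we have $\cI=\frac12$, and Eq.~(\ref{main}) reduces to
\be
 \cF=-Z(\nu)-\left(10\nu^2-\frac92\right)\ln\frac\mu H .
\ee
In our notation, the unrenormalized result of Ref.~\cite{fs}, their Eq.~(4.18), reads
\be
 \int_0^\infty\dd\lambda\,\frac\varrho{m_\lambda^4}=\frac{(\nu\partial_\nu-d-1)\,Q}{2d(d+2)} .
\ee
Its expansion in $\kappa$, divided by $An_\kappa$, is
\[
 -\frac b\kappa-Y\Psi'-\left(5\nu^2-\frac94\right)\Psi+2\nu^4-\frac16\nu^2+\frac{147}{20}.
\]
The coefficient of $-L$ in Eq.~(\ref{Pict}) is $b/\kappa+\frac53\nu^2-\frac{11}4$. The sum reproduces Eq.~(\ref{Z}), including the polynomial.

\subsection{Discussion}

A change of scheme adds $A\int\sqrt{-g}\,(c_1C^2+c_2R^2+c_3m^2R)$ to the action, with finite $c_i$. By Eqs.~(\ref{quad}) and (\ref{rules}), it shifts $\cF$ by
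\be\label{scheme}
 \cI\left\{4p^2c_1-(2p-1)\left[12p(p+1)c_2+(\nu_T^2-\nu^2)c_3\right]\right\}.
\ee
A change of $\ln\mu$ by one unit corresponds to $(c_1,c_2,c_3)=(1,\frac53,-20)$. For these values Eq.~(\ref{scheme}) equals $\cI\beta$, as it should.

The shift~(\ref{scheme}) is $\cI$ times a polynomial in $p$ and $\nu^2$, so the remaining dependence of $\cF$ on these parameters is unambiguous. The shift is also independent of $k$. It follows that the slope
\be\label{slope}
 \frac{\dd}{\dd\ln k}\,\frac{\cP_T^{(2)}}{[\cP_T^{(1)}]^2}=\frac{N}{960}\,s\,\cI\,\beta
\ee
does not depend on the scheme. The existence of such a running was pointed out in Ref.~\cite{delrio}, and Eq.~(\ref{slope}) gives it to all orders in $\varepsilon$. The loop shifts the tensor tilt $n_T=-2s$ by $N\cP_T^{(1)}s\,(\cI\beta-2\cF)/960$.

The structure of Eq.~(\ref{main}) has a simple origin. The non-local part of the action~(\ref{S1}) is quadratic in $Lh$, and $Lh$ is proportional to $s$ on the linear solution. Calculations in de Sitter space, and even their first slow-roll correction, therefore probe only local terms.

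%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Illustration: slow-roll inflation}\label{sec6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{First order in the slow-roll parameters}

For small $\varepsilon$ we have $\cI=\frac12(1-2s)+O(s^2)$ and $\ell=-\gE-\ln2+O(s)$. For any mass, Eq.~(\ref{main}) becomes
\be\label{NLO}
 \cF=-Z(\nu)-\left(10\nu^2-\frac92\right)\left[\ln\frac\mu{H_k}+\varepsilon\,(1+\gE+\ln2)\right]+\varepsilon\left(20\nu^2-\frac{25}3\right)+O(\varepsilon^2).
\ee
For a light field we set $\nu=\frac32+\Delta$. Equation~(\ref{Z}) gives
\be\label{Zexp}
 Z=\left(10\nu^2-\frac92\right)\gE+\frac{38}5+\frac{105}2\Delta+\left[47+54\zeta(3)\right]\Delta^2+O(\Delta^3),
\ee
and so, to first order,
\be\label{light}
 \cF=-(18+30\Delta)\ln\frac{e^{\gE}\mu}{H_k}-\frac{38}5-\frac{105}2\Delta+\varepsilon\left[\frac{56}3-18(\gE+\ln2)\right].
\ee

A light spectator has $\Delta=\varepsilon-m^2/3H^2$. The inflaton, with $\varepsilon$ and $\delta=-\ddot\phi/H\dot\phi$ treated as constants as in Ref.~\cite{osano}, has $\Delta=2\varepsilon-\delta$. Equation~(\ref{light}) then replaces the divergent function $F(\varepsilon,\delta)$. For the inflaton, the terms proportional to $\varepsilon$ are those generated by the vertices of Eq.~(\ref{action}). The vertices that we have left out contribute at the same order.

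\subsection{Second order for a massless spectator}

For $m=0$ we have $\Delta=s$, and the order $s^2$ requires $\Xi(\frac32,1)$. By Eq.~(\ref{relem}), $r_{3/2}=10\,\lambda\tanh\pi\lambda-9\,r_{1/2}$. In view of Eq.~(\ref{Xihalf}), it is enough to evaluate Eq.~(\ref{Xi}) with $r$ replaced by $\lambda\tanh\pi\lambda$.

At $p=1$ we have $w=2\tau T(\tau)$, with $T=\pi\sinh\pi\tau/\cosh^2\pi\tau$. The first term of Eq.~(\ref{Xi}) gives $\frac12$. By Eq.~(\ref{tanh}), the second gives $-\int_0^\infty\dd\tau\,w\,{\rm Re}\,\psi(u)$, where $u=\frac12+i\tau$.

To compute it, we integrate $T(\tau)(u-1)[\psi(u)+\gE]$ around the strip $-1<{\rm Im}\,\tau<0$. The double pole of $T$ at $u=1$ is cancelled by a double zero, and $T(\tau-i)=-T(\tau)$. Therefore
\[
 \int_{-\infty}^\infty\dd\tau\,T\left\{2i\tau\,[\psi(u)+\gE]+1\right\}=0 .
\]
As $T$ is odd, the second term of Eq.~(\ref{Xi}) equals $\gE$. We conclude that
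\be
 \Xi(\tfrac32,1)=10\left(\gE+\tfrac12\right)-9\,\Xi(\tfrac12,1)=\gE+\tfrac12+9\zeta(3).
\ee
Together with Eq.~(\ref{Zexp}), this gives
\be
 \cF\big|_{m=0}=\cI\left\{\beta\,(\Omega+\gE)-\frac{76}5-\frac{931}{15}s-\left[\frac{516}5+72\zeta(3)\right]s^2+O(s^3)\right\},
\ee
with $\beta=4p^2-20p(p+1)(2p-1)$.

\subsection{Assisted inflation}

Our assumptions are realized by $N+1$ fields with identical exponential potentials~\cite{lms}. The attractor solution has constant $\varepsilon$, and the $N$ directions orthogonal to it have $m^2=2\varepsilon(3-\varepsilon)H^2$~\cite{mw}. Hence
\be
 \nu^2=\frac94-3ps .
\ee
This lies in the allowed range for every $0<\varepsilon<1$. Equation~(\ref{main}) then gives the loop generated by the inflating fields themselves, at leading order in $N$ and with no slow-roll approximation. At fixed potential, the loop also shifts the background, and the effect of that shift is given by linear theory.

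\subsection{Orders of magnitude}

For a light field and $\mu=H_k$, Eq.~(\ref{light}) gives $\cF\simeq-18$ in our scheme. The relative correction is then about $-0.02\,N\cP_T^{(1)}$. This confirms the conclusion of Ref.~\cite{osano} that the induced spectrum is negligible for a single field.

The exact result differs from that estimate in two ways. It does not depend on time after Hubble exit. Its ratio to the linear spectrum is not scale invariant, but varies as $k^{n_T}$ times a linear function of $\ln k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have obtained the renormalized spectrum of GW generated by scalar fluctuations during inflation, exactly in $\varepsilon$ and in the scalar mass. The result, Eq.~(\ref{main}), extends the known de Sitter formula to all power-law backgrounds. It shows that the one-loop spectrum freezes outside the Hubble radius for every $\varepsilon<1$ in the mass range considered, and it fixes the scheme-independent running~(\ref{slope}). The first correction in $\varepsilon$ is in closed form for any mass, and a non-local term appears at second order.

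The calculation has three limits. It assumes that $\varepsilon$ and $\nu$ are constant, with $\nu^2<49/16$. It omits graviton loops, which are of order $N^0$. For the inflaton itself, it omits the vertices suppressed by $\varepsilon$. A complete one-loop prediction for single-field inflation would need the last two ingredients, and remains open.

\end{document}
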